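\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cred}{\texttt{Cred}}
\newcommand{\Menu}{\texttt{Menu}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\Budget}{\texttt{Budget}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Selling Information Without Trust}
\author{Claude}
\date{Autonomous unpublished manuscript}

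\begin{document}
\maketitle

\begin{abstract}
We study a monopolist who sells information to decision makers whose private signals are correlated with hers. The known optimal mechanisms place bets on the seller's signal. Like the auctions of Cr\'emer and McLean, they can turn arbitrarily weak correlation into full surplus extraction by using arbitrarily large stakes. They also trust the seller to announce that she has lost a bet. We remove this trust and keep every other freedom: conversations may have any finite length, and transfers are enforceable and unbounded.

We prove that the Cr\'emer--McLean paradox then disappears. If payoffs lie in $[0,1]$ and each buyer's signal is $\eps$-close to independent of the rest, no credible mechanism earns more than $O(\sqrt{\eps\log(1/\eps)})$ per buyer above posted menus of advice, which are computable by linear programming. This is tight up to the logarithm. For one buyer and an arbitrary prior, the variance of the payment in every credible mechanism is $O(1+I)$, where $I$ is the mutual information between the signals, and this is tight as well. Thus the budgets that earlier work imposed on the model follow from incentives. The results extend to goods with bounded marginal costs, where they show that Myerson's revenue bound and the Myerson--Satterthwaite theorem survive small correlation. The proofs rest on an inequality for zero-sum games of perfect information: strategies that are hard to exploit cannot produce a large gamble.
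\end{abstract}

\section{Introduction}

Credit bureaus, data brokers and forecasting services sell a product that the customer cannot inspect before buying and often cannot verify afterwards. How should such a product be priced? \citet{BKP} posed this question in a general model. A seller and a buyer each hold a private signal, the buyer has a decision to make, and the two exchange messages and money according to a protocol designed by the seller.

With independent signals, a price list is optimal. With correlated signals, the answer changes abruptly. Buyers of different types now have different beliefs about the seller's signal, so she can screen them by offering bets on it. Under a rank condition she extracts the entire surplus, however weak the correlation, just as in the auctions of \citet{CM}. The stakes needed can be thousands of times the value of the information. \citet{CXZ} responded by giving both parties budgets. They showed that an optimal mechanism then recommends an action and settles a single bet, in which one party forfeits a whole budget to the other.

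In both papers the bet is decided by the seller's own announcement, and she is trusted to make it honestly. We ask what she can earn when she is not trusted. The contract is still enforced, but every message she sends has to be in her own interest. This is the notion of credibility of \citet{AL}.

If the seller simply speaks last, she will claim whichever outcome pays her most, and the bets collapse \citep{DM07,DM15}. The difficulty lies in longer protocols. The parties can reveal their signals a little at a time, so that each is kept honest by uncertainty about the other, and many small stakes can add up to a large one. This is a real possibility: one exchange of \emph{sealed} messages already lets an untrusted seller extract the full surplus from vanishing correlation (Example~\ref{ex:sealed}). We show that no conversation, of any length, can do the same.

\subsection{Our Results}

We normalize the buyers' payoffs from their decisions to $[0,1]$. There are $n$ buyers, and the seller talks to each of them privately. None of our constants depends on the number of signals, actions or rounds.

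When the signals are weakly correlated, we show that simple mechanisms are nearly optimal. Suppose that each buyer's signal is within total variation distance $\eps$ of being independent of all other signals. Then no credible mechanism beats the best posted menus of advice by more than $O(n\sqrt{\eps\log(1/\eps)})$ (Theorem~\ref{thm:menu}). The menus involve no deposits, refunds or bets. They are credible themselves, and a polynomial-size linear program finds them. The gap can be $\Omega(n\sqrt\eps)$, so the bound is tight up to a factor $\sqrt{\log(1/\eps)}$. For a trusted seller the gap does not tend to zero at all.

For arbitrary correlation we prove two results. First, with one buyer, the payment in every credible mechanism has variance at most $100(I+2)$, where $I$ is the mutual information between the signals in bits. The linear dependence on $I$ is tight (Theorem~\ref{thm:variance}). Consequently, the model of \citet{CXZ} with budgets $B$ captures the revenue of every credible mechanism up to $O(\sqrt{1+I}/B)$. Second, suppose that the prior has full support and that the buyers need the seller's whole signal. Then she can approach the full surplus only in the trivial case where each buyer's value for the signal does not depend on his type (Theorem~\ref{thm:full}).

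Finally, we extend the first result to goods with bounded marginal costs. If the prior is $\eps$-close to a product prior, no credible mechanism earns more than $O(n\sqrt{\eps\log(1/\eps)})$ above the Bayesian optimum for that product prior (Theorem~\ref{thm:goods}). So the revenue bound of \citet{Myerson} is stable under small correlation, and so is the impossibility theorem of \citet{MS} for unmediated bargaining. The assumption on costs is needed: an item that cannot be duplicated at any price can serve as evidence, and it revives the paradox (Example~\ref{ex:scarce}).

The proofs view each conversation as a zero-sum game over the payment alone. Since decisions are worth at most $1$, equilibrium play is nearly optimal in this game. A short martingale argument shows that nearly optimal play rarely moves the minimax value far from where it started (Lemma~\ref{lem:nobet}). We apply this repeatedly along the conversation, and pay for each application with either total variation distance or mutual information.

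Our revenue guarantees are additive, and our protocols have no trusted public coin. We do not determine the optimal credible mechanism for strongly correlated signals.

\subsection{Related Work}

Our starting points are \citet{BKP} and \citet{CXZ}, who optimize over interactive protocols for a trusted seller. \citet{BBS} study posted menus of experiments, and \citet{CV} give algorithms for computing them. Theorem~\ref{thm:menu} justifies the restriction to menus when correlation is weak. \citet{HS} consider gradual sales without commitment to a buyer who has no private type.

The closest work on credibility is the following. \citet{DM07,DM15} let a principal misreport to one agent what she has heard from the others. They found that this restores continuity between correlated and independent types, and the idea that distrust of the principal can undo the paradox is theirs. In their mechanisms the principal reports after the agents have spoken. \citet{AL} define credibility for arbitrary extensive forms. Their supplement notes that the static Cr\'emer--McLean auctions are not credible, and shows that extensive forms do not always permit credible extraction of the \emph{full} surplus. To our knowledge, no earlier result shows that the gain from correlation vanishes with the correlation, or bounds the stakes, uniformly over all interactive protocols. \citet{FW} obtain credible auctions from cryptographic commitments, and \citet{BSY} study a credible seller with a private cost.

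Surplus extraction extends to continuous types \citep{MR} and to informed principals who can use a mediator \citep{Cella,Severinov}. It can be limited by risk aversion or limited liability \citep{Robert}, by collusion \citep{LM}, or by beliefs that do not determine preferences \citep{Neeman}. \citet{FLLT} bound the value of a concealed signal under sign restrictions on payments and a regularity condition. We make none of these assumptions.

Our techniques draw on several areas. Conversations generate the bi-martingales of \citet{AH}; see \citet{PSSZ} for a recent algorithmic treatment with committed speakers. Lemma~\ref{lem:nobet} adapts to real payments the product inequality behind the impossibility of classical coin flipping \citep{HMU,HW}, and it resembles the weak-type inequality of \citet{Burkholder}. The fact that conversation can only use up mutual information is familiar from key agreement \citep{Maurer}. To pass from approximate to exact incentives, we use the standard tools of discounting \citep{BBHM} and surrogate matching \citep{HKM,DW}. We include proofs of the versions we need.

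\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Setup.}
A seller (she) faces $n$ buyers (each of them he). She observes $\omega\in\Omega$, and buyer $i$ observes his type $\theta_i\in\Theta_i$. The signals are drawn from a common prior $\mu$, under which each individual signal has positive probability. Buyer $i$ receives a good $x_i\in X_i$, pays $t_i\in\mathbb R$, and then takes an action $a_i\in A_i$. The sets $\Omega,\Theta_i,X_i,A_i$ are finite, and $X_i$ contains a null good $\emptyset$. The payoffs of buyer $i$ and of the seller are
\[
u_i(\omega,\theta_i,x_i,a_i)-t_i
\qquad\text{and}\qquad
\sum_i t_i-c(\omega,x).
\]
We assume that $u_i\in[0,1]$, and that replacing $x_i$ by $\emptyset$ never increases $u_i$. We also assume that $c(\omega,\emptyset,\dots,\emptyset)=0$ and $0\le c(\omega,x)-c(\omega,\emptyset,x_{-i})\le1$. Hence changing one good changes the cost by at most $1$, and $c\in[0,n]$.

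Our main case is an \emph{information market}, where $X_i=\{\emptyset\}$ and $c=0$. There we omit $x_i$. The \emph{outside option} of a type is his best expected payoff with no good and no further information. In an information market his \emph{surplus} is
\[
\delta_i(\theta_i)=\E\big[\max_a u_i(\omega,\theta_i,a)\,\big|\,\theta_i\big]-\max_a\E\big[u_i(\omega,\theta_i,a)\,\big|\,\theta_i\big].
\]

\paragraph{The Design Space -- Credible Mechanisms.}
A \emph{protocol} consists of one finite rooted tree $T_i$ for each buyer. Every internal node of $T_i$ belongs either to the seller or to buyer $i$, and every leaf carries a payment and a good. The root belongs to the buyer, and one of its children is a leaf with payment $0$ and good $\emptyset$. This leaf lets him decline.

The seller repeatedly selects an unfinished conversation, and the owner of its current node chooses a child. She sees all conversations, while buyer $i$ sees only the path in $T_i$. When all conversations have ended, the payments and goods at the leaves are enforced. A \emph{plan} is a deterministic rule for all decisions of one party, including a buyer's final action. A \emph{strategy} maps the party's signal to a distribution over plans.

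\begin{definition}[Credible mechanism]
A \emph{credible mechanism} for $\mu$ is a protocol together with a Bayes--Nash equilibrium of this game, in which the seller is one of the players. We write $\Cred(\mu)$ for the supremum of her expected payoff over all credible mechanisms.
\end{definition}

For $n=1$ these trees are the generic interactive protocols of \citet{BKP}, with the transfers along each path summed at its leaf. Deposits and refunds are allowed, and an opportunity to quit is represented by a leaf. The only new requirement is that the seller's behavior be a best response. \citet{AL} require this only against deviations that no buyer can detect. If we delete from each $T_i$ the nodes that never occur in honest play, every strategy of the seller becomes undetectable. Our upper bounds therefore cover their notion too.

We will often use one observation. Once the plans of the seller and of all buyers $j\ne i$ are fixed, the seller's move at a node of $T_i$ is determined by the path to that node. We call this rule the \emph{induced plan} in $T_i$. If $\theta_i$ is independent of $(\omega,\theta_{-i})$, then the induced plan is independent of the plan of buyer $i$. By Kuhn's theorem, the path in $T_i$ is then generated by two \emph{behavior strategies}, which randomize independently at each node.

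\paragraph{Consulting Menus.}
An \emph{experiment} is a randomized map from $\Omega$ to a finite set of messages. A \emph{consulting menu} is a list of experiments with fixed prices. The buyer selects at most one, pays for it, and hears its message. In an information market, let $\Menu(\mu)$ be the best revenue from offering each buyer a menu of his own, with ties broken in the seller's favor. The price is settled before the seller speaks, so she has no reason to lie. Thus $\Menu(\mu)\le\Cred(\mu)$. The messages can be taken to be action recommendations, and the best menu is the solution of a polynomial-size linear program \citep{CV}. It is the direct-payment program of \citet{CXZ}, without the budget and with the beliefs $\mu(\omega\mid\theta_i)$.

\paragraph{Values and Clipped Trees.}
Fix one tree $T$, and consider the zero-sum game in which the seller maximizes the payment and the buyer minimizes it. The \emph{value} $V(v)$ of a leaf is its payment. The value of an internal node is the maximum over its children at a seller node, and the minimum at a buyer node. From $v$, either party can \emph{secure} $V(v)$, that is, force a payment at least as favorable to that party. The value weakly rises when the buyer moves and weakly falls when the seller moves. The value $V_0$ of the root is at most $0$, because the buyer can decline.

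Call a node \emph{$L$-far} if $|V(v)-V_0|\ge L$. For $\lambda>0$, the \emph{clipped tree} $T^\lambda$ is obtained by turning the first $\lambda$-far node on each path into a \emph{cut leaf}. A cut leaf has good $\emptyset$ and payment $V_0+\lambda$ or $V_0-\lambda$, according to the sign of $V(v)-V_0$. By backward induction, the value of a node in $T^\lambda$ is the projection of $V(v)$ onto $[V_0-\lambda,V_0+\lambda]$. Each leaf of $T$ determines a leaf of $T^\lambda$, whose payment we denote by $t^\lambda$.

\begin{lemma}[Emulation]\label{lem:emulate}
Either party can emulate in $T$ any plan for $T^\lambda$, in the following sense. Against every plan of the opponent, the party learns the leaf at which play in $T^\lambda$ would end. If that leaf is not cut, the real play ends there too. If it is cut, the real payment is at least as favorable to the party as the payment at the cut leaf.
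\end{lemma}

\begin{proof}
The buyer follows the plan until a cut leaf is involved. If his own next move would enter one, its payment is $V_0+\lambda$. He then secures the value of the current node instead, which is smaller. If the seller enters one, its payment is $V_0-\lambda$ and its value in $T$ is at most that. He secures this value. The argument for the seller is symmetric.
\end{proof}

An emulating buyer can take the action he would have taken in $T^\lambda$. His whole payoff is then at least what it would have been in $T^\lambda$.

\section{Weakly Correlated Signals}\label{sec:weak}

Let $\mu_i$ and $\mu_{-i}$ be the marginal distributions of $\theta_i$ and of $(\omega,\theta_{-i})$. We measure correlation by
\[
\eps(\mu)=\frac1n\sum_{i}\TV(\mu,\ \mu_i\otimes\mu_{-i}).
\]
The following example shows the paradox, and shows that distrust alone does not remove it.

\begin{example}\label{ex:sealed}
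There is one buyer, with type $(d,z)$ uniform on $\{+1,-1\}\times\{\frac12,1\}$. The seller holds three signs $\omega=(y_{+1},y_{-1},s)$. The first two are uniform and independent of everything else. The third satisfies $\E[sd\mid d,z]=\gamma$ if $z=1$, and $\E[sd\mid d,z]=0$ if $z=\frac12$. The buyer earns $z$ for guessing $y_d$, so his surplus is $z/2$. We have $\eps(\mu)=\gamma/4$. At $\gamma=0$ the optimal revenue is $\frac14$, as in the sale of one good worth $\frac14$ or $\frac12$.

Now let $\gamma>0$, and suppose that the parties could announce $s$ and $(d,z)$ \emph{simultaneously}. A report of $z=1$ pays $\frac12$, and a report of $z=\frac12$ pays $\frac14+\frac{sd}{4\gamma}$. The seller then reveals $y_d$. Truthful buyers pay exactly their surplus in expectation. A high type who reports $(d,\frac12)$ still pays $\frac12$ in expectation. One who reports $(-d,\frac12)$ pays $0$ and learns nothing useful. Low types gain nothing from lying either. The seller is indifferent about her announcement, because the two low types are equally likely given $\omega$. She therefore earns the full surplus $\frac38$ for every $\gamma>0$, with no need for trust.

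If the seller speaks first, the buyer can take the winning side of the bet. If the buyer speaks first, the seller can. Theorem~\ref{thm:goods} below implies that no interleaving helps: $\Cred(\mu)\le\frac14+o(1)$ as $\gamma\to0$.
\end{example}

\subsection{Near-Optimality of Consulting Menus}

Our main result for information markets is the following.

\begin{theorem}\label{thm:menu}
In every information market with $\eps(\mu)\le\eps$, where $0<\eps\le\frac12$,
\[
\Menu(\mu)\ \le\ \Cred(\mu)\ \le\ \Menu(\mu)+O\big(n\sqrt{\eps\log(1/\eps)}\big).
\]
The constant is absolute. For every even $n$ and every such $\eps$, there is a market with $\eps(\mu)\le\eps$ and $\Cred(\mu)\ge\Menu(\mu)+n\sqrt\eps/20$.
\end{theorem}

The proof is in Appendix~\ref{app:weak}, and we outline it here. We would like to run the given mechanism with a buyer whose type is independent of everything else, and to replace his random payment by its mean. The result would be a menu. However, an event of probability $\eps$ can carry a payment of order $1/\eps$, so the change of prior could destroy all incentives. We therefore clip each tree at $\lambda=O(\log(1/\eps))$. After clipping, the change of prior moves expected payoffs by only $O(\lambda\eps)$.

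The main step is to show that clipping happens with probability $O(\lambda\eps)$. Lemma~\ref{lem:emulate} lets us use deviations in the clipped trees as deviations in the real game. We consider a party who plays honestly until the first $L$-far node and from then on plays only for money. Such deviations cannot gain much. The next lemma converts this fact into a recursion, in which the probability of reaching an $L$-far node halves, up to an error of $O(\lambda\eps)$, whenever $L$ grows by $6$. A small discount on all prices then restores exact incentives.

\subsection{The No-Betting Lemma}

Fix a tree, and behavior strategies $\alpha$ for the seller and $\beta$ for the buyer. Let $Y(v)$ be the largest expected payment that the seller can obtain from node $v$ against $\beta$. Let $Z(v)$ be the smallest expected payment that the buyer can obtain from $v$ against $\alpha$. Then $Z(v)\le V(v)\le Y(v)$.

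\begin{lemma}[No-betting lemma]\label{lem:nobet}
Let $\ell\in\mathbb R$ and $K>0$. The probability that play from $v$ under $(\alpha,\beta)$ visits a node $w$ with $|V(w)-\ell|\ge K$ is at most
\[
\frac{\max\{Y(v),\ell\}-\min\{Z(v),\ell\}}{K}.
\]
\end{lemma}

\begin{proof}
Shift all payments so that $\ell=0$, and define $F=(K-Y)^+\,(K+Z)^+$.

At a seller node, $Y$ is the maximum over the children and $Z$ is their $\alpha$-average. So the first factor of $F$ is at least as large at every child. By convexity, the second factor is at least as large on average. At a buyer node, $Z$ is the minimum and $Y$ is the $\beta$-average, and the two factors exchange roles. Hence $F$ is a submartingale along the play.

Since $Z\le V\le Y$, we have $F\le(K-V)^+(K+V)^+=(K^2-V^2)^+$. Stop at the first node with $|V|\ge K$, or at a leaf if there is none. If $p$ is the probability in the statement, this gives $F(v)\le K^2(1-p)$. On the other hand, let $a=\max\{Y(v),0\}$ and $b=-\min\{Z(v),0\}$. Then $F(v)\ge(K-a)^+(K-b)^+\ge K^2-K(a+b)$. Therefore $p\le(a+b)/K$.
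\end{proof}

The lemma needs the parties to take turns. In matching pennies with a huge stake, uniform play cannot be exploited at all, yet the payment is always far from the value. Example~\ref{ex:sealed} uses exactly this.

\section{Arbitrarily Correlated Signals}\label{sec:general}

We now place no limit on the correlation. Large gambles become possible, because the parties can use what they know about each other to detect lies. We show that such gambles consume mutual information.

\subsection{Credibility Implies a Budget}

\begin{theorem}\label{thm:variance}
Let there be one buyer, and let $I$ be the mutual information between $\omega$ and $\theta$ in bits. In every credible mechanism, the payment $t$ satisfies
\[
\Var(t)\le100\,(I+2).
\]
For every integer $k\ge1$, there is an information market with $I=k$ and a credible mechanism with $\Var(t)=k/256$.
\end{theorem}

The proof, in Appendix~\ref{app:variance}, divides the conversation into epochs. An epoch is completed when the value has moved by $8$. If the signals were independent at the start of an epoch, Lemma~\ref{lem:nobet} would make completion unlikely. If completion is likely under the true prior, then the transcript distinguishes the true prior from an independent one. This lowers the mutual information that remains. So the expected number of epochs is $O(1+I)$.

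For an information market with one buyer, let $\Budget_B(\mu)$ be the optimal revenue of a \emph{trusted} seller when both parties have the public budget $B$. This is the quantity that \citet{CXZ} compute by linear programming.

\begin{corollary}\label{cor:budget}
For every information market with one buyer and every $B>3$,
\[
\Cred(\mu)\le\Budget_B(\mu)+\frac{40\sqrt{I+2}}{B-3}.
\]
\end{corollary}

The proof is in Appendix~\ref{app:budget}. Without the requirement of credibility, no bound of this kind holds, since the budget needed in Example~\ref{ex:sealed} grows without limit as $I\to0$.

\subsection{Full Surplus Extraction}

\citet{BKP} show that a trusted seller extracts the full surplus from one buyer whenever the matrix $\mu(\omega,\theta)$ has rank $|\Theta|$. This is the generic case when $|\Omega|\ge|\Theta|$. Say that the buyers \emph{need the whole signal} if no type of any buyer has an action that is optimal for two different values of $\omega$. For such buyers, credibility reverses the generic conclusion.

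\begin{theorem}\label{thm:full}
Consider an information market in which $\mu$ has full support and the buyers need the whole signal. Then $\Cred(\mu)=\sum_i\E\,\delta_i(\theta_i)$ if and only if every function $\delta_i$ is constant.
\end{theorem}

The proof is in Appendix~\ref{app:full}. As $\Cred$ is a supremum, the theorem also rules out approaching the full surplus with longer and longer protocols.

\section{Extension to Physical Goods}\label{sec:goods}

We return to the general model with goods and costs. For a product prior $\nu$, let $\OPT(\nu)$ be the optimal expected profit of a trusted seller. She commits to a mechanism that sees $\omega$, collects the buyers' reports, and assigns goods, private messages and payments. It must be Bayesian incentive compatible (BIC) and interim individually rational (IR).

\begin{theorem}\label{thm:goods}
Let $\nu$ be a product prior with $\TV(\mu,\nu)\le\eps$, where $0<\eps\le\frac12$. Then
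\[
\Cred(\mu)\le\OPT(\nu)+O\big(n\sqrt{\eps\log(1/\eps)}\big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:goods}. As an application, consider an auction of one item to bidders with values in $[0,1]$. Suppose that the seller could obtain further units at a cost $C\ge1$ each. Virtual values are at most $1$, so the optimal auction for $\nu$ never uses them. Dividing all payoffs by $C$ shows that every credible auction for $\mu$ earns at most Myerson's single-item revenue for $\nu$, plus $O(Cn\sqrt{\eps\log(1/\eps)})$. The next example shows that $C$ must be finite.

\begin{example}\label{ex:scarce}
Two bidders have values uniform on $\{\frac12,1\}$, which differ with probability $(1+\gamma)/2$, where $0<\gamma\le1$. There is exactly one unit. Each bidder reports a value, and the higher report wins, with ties broken uniformly. The winner pays $F=1+\frac1{2\gamma}$. Each report also carries a fixed subsidy, chosen to give a truthful bidder expected payoff $0$.

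A high type who reports low gets $\frac{1-\gamma}8-\frac14<0$. A low type who reports high gets $\frac14-\frac{3-\gamma}8\le0$. The seller receives $F$ whoever wins, and cannot name two winners, so she has no profitable deviation. She earns the full surplus $(7+\gamma)/8$, while Myerson's revenue at $\gamma=0$ is $3/4$. If a second unit were available for less than $F$, she would tell both bidders that they had won.
\end{example}

Our last application is bilateral trade. One buyer has a value $\theta\in[0,1]$ for an item that costs the seller $\omega\in[0,1]$. We consider protocols in which the seller can also decline, meaning that she has a plan that ensures no trade and no payment. For a product prior $\nu$, the \emph{second best} is the largest expected gain from trade of a mediated mechanism that is BIC and IR for both parties and runs no expected deficit.

\begin{corollary}\label{cor:trade}
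Fix the finite sets of values and costs, and a product prior $\nu$ with full support. As $\mu\to\nu$, the gain from trade in every equilibrium of every such protocol is at most the second best for $\nu$ plus $o(1)$, uniformly over protocols.
\end{corollary}

The proof is in Appendix~\ref{app:trade}. Whenever efficient trade is impossible under independence, no amount of bargaining with side payments achieves it under slight correlation.

\appendix

\section{Omitted Proofs in Section \ref{sec:weak}}\label{app:weak}

\subsection{Removing the Correlation}

We prove a proposition that serves both Theorem~\ref{thm:menu} and Theorem~\ref{thm:goods}. Fix a credible mechanism for $\mu$. We use reference priors $\nu_1,\dots,\nu_n$ of one of two kinds:
\begin{itemize}
\item[(I)] $c=0$ and $\nu_i=\mu_i\otimes\mu_{-i}$ for each $i$;
\item[(II)] $\nu_1=\dots=\nu_n=\nu$ is a product prior.
\end{itemize}
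In both cases, $\theta_i$ is independent of $(\omega,\theta_{-i})$ under $\nu_i$. Let $\eps_i=\TV(\mu,\nu_i)$. A bar denotes an average over the buyers. Suppose that $\bar\eps\le\eps$, where $0<\eps\le\frac12$, and set
\[
k=\lceil\log_2(1/\eps)\rceil,\qquad \lambda=6k,\qquad \zeta=7(\lambda+1)\eps .
\]

Unless a deviation is specified, $\E_\mu$ and $\E_{\nu_i}$ refer to the given equilibrium strategies, run on signals drawn from the indicated prior. For any fixed strategies, a quantity that lies in an interval of length $R$ has expectations under $\mu$ and $\nu_i$ that differ by at most $R\eps_i$.

Consider buyer $i$ playing in $T_i^\lambda$ under $\nu_i$, against the plan induced by the others' equilibrium strategies. Let $W_i$ be his optimal expected payoff. Let $H_i$ be his expected payoff from \emph{honest play}, in which he follows his equilibrium strategy and takes an arbitrary action at cut leaves. Define
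\[
\rho_i=W_i-H_i\ge0,\qquad
\Delta_i=\E_\mu t_i-\E_{\nu_i}t_i^\lambda,\qquad
p_i(L)=\Pr\nolimits_{\nu_i}[\text{play in $T_i$ visits an $L$-far node}].
\]

\begin{proposition}\label{prop:decouple}
We have $\bar p(\lambda)\le\zeta$, $\bar\rho\le\zeta$ and $|\bar\Delta|\le\zeta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the buyer's regret.} Buyer $i$ can emulate his optimal strategy for $T_i^\lambda$ in the real game. Payoffs in $T_i^\lambda$ lie in an interval of length $2\lambda+1$. So Lemma~\ref{lem:emulate} and the equilibrium condition give
\[
W_i\le\E_\mu[u_i-t_i]+(2\lambda+1)\eps_i .
\]
Clipping affects $u_i$ only at cut leaves, so $H_i\ge\E_\mu u_i-\eps_i-p_i(\lambda)-\E_{\nu_i}t_i^\lambda$. Subtracting and averaging,
\begin{equation}\label{eq:buyer}
\bar\rho+\bar\Delta\le\bar p(\lambda)+2(\lambda+1)\eps .
\end{equation}

\emph{Step 2: takeovers.} Under $\nu_i$, play in $T_i^\lambda$ is generated by behavior strategies $(\alpha_i,\beta_i)$. Let $Y$ and $Z$ be their best-response values in $T_i^\lambda$, as in Lemma~\ref{lem:nobet}. Fix $L\in[0,\lambda]$. Let $v_L$ be the first $L$-far node of the play, if there is one, and let $\ell=V_0\pm L$ be the level that it has reached or crossed. For $L=0$ this node is the root and $\ell=V_0$. Define
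\begin{align*}
G_i^S(L)&=\E_{\nu_i}\big[(\max\{Y(v_L),\ell\}-t_i^\lambda)\,\one\{v_L\text{ exists}\}\big],\\
G_i^B(L)&=\E_{\nu_i}\big[(t_i^\lambda-\min\{Z(v_L),\ell\})\,\one\{v_L\text{ exists}\}\big].
\end{align*}
Suppose that $L+6\le\lambda$. A play that visits an $(L+6)$-far node has passed through $v_L$. At the first such node, the value in $T_i^\lambda$ differs from $\ell$ by at least $6$. Applying Lemma~\ref{lem:nobet} from $v_L$ gives
\begin{equation}\label{eq:nobet}
6\,p_i(L+6)\le G_i^S(L)+G_i^B(L).
\end{equation}

The seller can raise the expected payment in $T_i^\lambda$ by at least $G_i^S(L)$, using the following \emph{takeover}. She plays as before until $v_L$ is reached or is about to be reached. If $v_L$ is the root or is entered by the buyer, then $Y(v_L)\ge\ell$, and she best-responds to $\beta_i$ from there. If her own next move would enter $v_L$, then the current node has value greater than $\ell$. She either secures that value, or makes the move and best-responds, whichever is better. In every case her expected payment is at least $\max\{Y(v_L),\ell\}$.

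Symmetrically, the buyer can lower the expected payment by at least $G_i^B(L)$. Here we use that under $\nu_i$ the seller's continuation is $\alpha_i$, whatever his type and plan. His takeover changes $u_i$ only when $v_L$ exists, and then by at most $1$. Hence
\begin{equation}\label{eq:GB}
G_i^B(L)\le\rho_i+p_i(L).
\end{equation}

\emph{Step 3: the seller's deviation.} We claim that
\begin{equation}\label{eq:GS}
\bar G^S(L)\le\bar\Delta+\bar p(L)+2(\lambda+1)\eps .
\end{equation}

In case (I), the seller treats each buyer $i$ separately. She draws imaginary signals from $\mu_{-i}$ and plans for everyone except $i$. She applies the takeover to the resulting induced plan, and emulates it in $T_i$. The real buyer's type has distribution $\mu_i$ and is independent of these draws. So she earns at least $\sum_i(\E_{\nu_i}t_i^\lambda+G_i^S(L))$. This is at most $\sum_i\E_\mu t_i$, and therefore $\bar G^S(L)\le\bar\Delta$.

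In case (II), she must also control the cost. She runs an imaginary copy of the equilibrium play, using her real signal. Each imaginary conversation coincides with the real one until its takeover begins. At that point she separates them. In the real conversation she emulates the takeover. In the imaginary one she replaces buyer $i$ by a fresh plan, drawn from his distribution of plans under $\nu$ conditioned on his moves so far. (If those moves have probability zero, any plan will do.)

Under $\nu$, the buyers' plans are independent given her signal and the history. So the replacement does not change the distribution of the imaginary play, and the real buyer continues according to $\beta_i$. Let $\tilde t_i$ be the payment in the emulated play of $T_i^\lambda$, and let $\tilde x$ be the real goods. The good $\tilde x_i$ agrees with the imaginary one unless a takeover occurs in $T_i$. Under $\nu$, the expectation of $\sum_i\tilde t_i-c(\omega,\tilde x)$ is therefore at least
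\[
\sum_i\big(\E_\nu t_i^\lambda+G_i^S(L)-p_i(L)\big)-\E_\nu c .
\]
This random variable lies in an interval of length $n(2\lambda+1)$, so its expectation under $\mu$ is smaller by at most $n(2\lambda+1)\eps$. By Lemma~\ref{lem:emulate}, it never exceeds her real payoff. Her equilibrium payoff is at most $\sum_i\E_\mu t_i-\E_\nu c+n\eps$. Comparing the two proves \eqref{eq:GS}.

\emph{Step 4: the recursion.} Combine \eqref{eq:buyer}--\eqref{eq:GS} and use $\bar p(\lambda)\le\bar p(L)$. For $L+6\le\lambda$,
\[
6\,\bar p(L+6)\le\bar\rho+\bar\Delta+2\bar p(L)+2(\lambda+1)\eps\le3\,\bar p(L)+4(\lambda+1)\eps .
\]
Starting from $\bar p(0)=1$ and iterating $k$ times gives
\[
\bar p(\lambda)\le2^{-k}+\tfrac43(\lambda+1)\eps\le\eps+\tfrac43(\lambda+1)\eps .
\]
Let $e=\bar p(\lambda)+2(\lambda+1)\eps$. Since $\lambda\ge6$, we have $e\le\zeta/2$. The node $v_\lambda$ is a cut leaf, so $G_i^S(\lambda)=0$, and \eqref{eq:GS} gives $\bar\Delta\ge-e$. Inequality \eqref{eq:buyer} then gives $\bar\rho\le2e$. As $\bar\rho\ge0$, it also gives $\bar\Delta\le e$.
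\end{proof}

\subsection{Proof of Theorem \ref{thm:menu}}

Consider one buyer who faces one option for each type $\theta'$, together with a null option. For type $\theta$, option $\theta'$ yields a gain $g(\theta,\theta')\le1$ over his outside option and an expected payment $t(\theta,\theta')$. The null option has gain and payment $0$. His \emph{regret} is
\[
r(\theta)=\max\Big\{0,\ \max_{\theta'}\big[g(\theta,\theta')-t(\theta,\theta')\big]\Big\}-\big[g(\theta,\theta)-t(\theta,\theta)\big].
\]
Let $\varphi(\rho)=2\sqrt\rho+\rho$, which is increasing and concave.

\begin{lemma}[Discounting]\label{lem:discount}
Let $R=\E\,t(\theta,\theta)$ and suppose that $\E\,r(\theta)\le\rho$. For some $\eta\in[0,1]$, multiplying all payments by $1-\eta$ and letting the buyer choose optimally yields revenue at least $R-\varphi(\rho)$.
\end{lemma}

\begin{proof}
If $\rho=0$, take $\eta=0$. Otherwise, note that $R\le1+\rho$, because $g(\theta,\theta)-t(\theta,\theta)\ge-r(\theta)$. If $\rho>1$, the choice $\eta=1$ suffices. For $0<\rho\le1$, take $\eta=\sqrt\rho$. Let $(g,t)$ describe the option intended for $\theta$ and $(g',t')$ the one he chooses, both before the discount. Then
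\[
g'-(1-\eta)t'\ge g-(1-\eta)t
\qquad\text{and}\qquad
g'-t'\le g-t+r(\theta).
\]
So $t'\ge t-r(\theta)/\eta$. The revenue is at least $(1-\eta)(R-\rho/\eta)\ge R-2\sqrt\rho$.
\end{proof}

\paragraph{The upper bound.}
Fix a credible mechanism and apply Proposition~\ref{prop:decouple} in case (I). For each type $\theta'$ of buyer $i$, define an experiment as follows. Given $\omega$, draw $\theta_{-i}$ from $\mu(\cdot\mid\omega)$ and simulate the equilibrium with buyer $i$ of type $\theta'$. Output his sampled plan and the leaf reached in $T_i^\lambda$. Price this experiment at $\E_{\nu_i}[t_i^\lambda\mid\theta_i=\theta']$. The average intended payment is $\E_{\nu_i}t_i^\lambda$.

Suppose first that every type's belief about $\omega$ is its marginal distribution, as under $\nu_i$. A buyer in $T_i^\lambda$ can reproduce any option by imitating $\theta'$. He can also decline, at a clipped payment of at most $0$ because $V_0\le0$. So choosing optimally from the menu is worth at most $W_i$ on average. The intended options are worth at least $H_i$ on average. Hence the average regret is at most $\rho_i$.

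Now restore the true beliefs. Let $d(\theta)$ be the total variation distance between $\mu(\omega\mid\theta_i=\theta)$ and the marginal of $\omega$, so that $\E\,d(\theta)\le\eps_i$. The value of each experiment and the outside option each change by at most $d(\theta)$. Thus each gain changes by at most $2d(\theta)$, and the regret by at most $4d(\theta)$. By Lemma~\ref{lem:discount}, concavity and Proposition~\ref{prop:decouple},
\[
\Menu(\mu)\ \ge\ \sum_i\big(\E_{\nu_i}t_i^\lambda-\varphi(\rho_i+4\eps_i)\big)\ \ge\ \sum_i\E_\mu t_i-n\zeta-n\,\varphi(\zeta+4\eps).
\]
Since $\zeta=O(\eps\log(1/\eps))$, the upper bound follows.

\paragraph{The lower bound.}
Let $\omega$ be a uniform bit, independent of all types. Group the buyers into independent pairs. The first buyer of a pair earns $z$ for guessing $\omega$. His type $z$ lies on a fine grid in $[\frac12,1]$ that contains both endpoints, with $\Pr[z\ge p]=1/(2p)$ at every grid point $p$. The second buyer has payoff $0$. He observes $z$ with probability $\eps$ and a blank otherwise. Then $\eps(\mu)\le\eps$.

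Any experiment is worth $qz/2$ to the first buyer, for some $q\in[0,1]$ that does not depend on $z$. A menu is thus a mechanism for selling one good of value $z/2$, and it earns at most the best posted price \citep{Myerson}. This is $\frac14$ per pair.

Let $\eta=\sqrt{\eps/2}\le\frac12$ and $\tau(z)=\frac{z^2}2+\frac18+\eta(z-\frac12)$. In our mechanism the first buyer reports $z'$ and pays $\tau(z')/2$, and the second reports his observation. If the second buyer contradicts the first, the seller says nothing. Otherwise she reveals $\omega$ with probability $z'$. The seller and the second buyer are indifferent among all their moves. For the first buyer, twice the truthful gain net of payment is
\[
z^2-\tau(z)=\big(z-\tfrac12\big)\big(\tfrac z2+\tfrac14-\eta\big)\ge0 .
\]
Twice his loss from reporting $z'\ne z$ is
\[
\tfrac12(z-z')^2-\eta(z-z')+\eps zz'\ \ge\ -\tfrac12\eta^2+\tfrac14\eps=0 .
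\]
So the mechanism is credible. As the grid is refined, $\E z^2\to\frac34$ and $\E[z-\frac12]\to\frac{\ln2}2$. The revenue per pair tends to $\frac14+\frac{\eta\ln2}4>\frac14+\frac{\sqrt\eps}{10}$. \qed

\section{Omitted Proofs in Section \ref{sec:general}}

\subsection{Proof of Theorem \ref{thm:variance}}\label{app:variance}

Represent each type's strategy as a behavior strategy. We consider only nodes that are reached with positive probability. At such a node $v$, let $\mu_v$ be the posterior distribution of $(\omega,\theta)$, and let $I(v)$ be the mutual information under $\mu_v$. Let $m(v)=\E[t\mid v]$. Along the play, $m$ is a martingale that ends at $t$.

\paragraph{Local bounds.}
Each party's payoff apart from the payment lies in an interval of length $1$. So no deviation that starts upon reaching $v$ can improve the conditional expected payment for that party by more than $1$. Securing $V(v)$ is such a deviation, which gives
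\begin{equation}\label{eq:mV}
|m(v)-V(v)|\le1 .
\end{equation}
The same bound holds one step ahead:
\begin{equation}\label{eq:jump}
|m(w)-V(v)|\le1\qquad\text{if $w$ is a child of $v$.}
\end{equation}
Indeed, let $v$ be a buyer node. Whenever he is about to move to $w$, he could secure $V(v)$ instead, so $m(w)\le V(v)+1$. Also $m(w)\ge V(w)-1\ge V(v)-1$. Seller nodes are symmetric.

Let $Q_v$ be the distribution of signals and play from $v$ when $\omega$ and $\theta$ are drawn independently from the two marginals of $\mu_v$. Let $P_v$ be the true distribution. Under $Q_v$, play is generated by a pair of behavior strategies $(\alpha,\beta)$. Upon reaching $v$ in the real game, the seller could ignore her signal and best-respond to $\beta$, for an expected payment of $Y(v)$. Hence $Y(v)\le m(v)+1$, and likewise $Z(v)\ge m(v)-1$. Lemma~\ref{lem:nobet} with $\ell=V(v)$ and $K=8$ yields
\begin{equation}\label{eq:quarter}
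Q_v\big[\text{play visits a node $w$ with }|V(w)-V(v)|\ge8\big]\le\tfrac14 .
\end{equation}

\paragraph{Epochs.}
The first epoch starts at the root. An epoch that starts at $v$ is \emph{completed} at the first node $w$ with $|V(w)-V(v)|\ge8$, and the next epoch starts at $w$. If there is no such node, the epoch ends at a leaf and is the last one. Let $N$ be the number of completed epochs, so there are $N+1$ epochs in total. Apply \eqref{eq:mV} at the start of an epoch and \eqref{eq:jump} to its last move. This shows that $m$ changes by at most $10$ over the epoch. Martingale increments are orthogonal, so
\begin{equation}\label{eq:var}
\Var(t)\le100\,\E[N+1].
\end{equation}

Consider an epoch that starts at $v$, and let $W$ be the node where it ends. The distribution of $W$ given $(\omega,\theta)$ is the same under $P_v$ and $Q_v$. By the chain rule for relative entropy,
\[
I(v)=\KL\big(P_v(W)\,\|\,Q_v(W)\big)+\E_{P_v}\,\KL\big(\mu_W\,\|\,Q_v(\omega,\theta\mid W)\big).
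\]
The probability of a path is a function of $\omega$ times a function of $\theta$. So $Q_v(\omega,\theta\mid W)$ is a product distribution, and the divergence of $\mu_W$ from it is at least $I(W)$.

Let $p$ and $q$ be the probabilities that the epoch is completed under $P_v$ and $Q_v$. By data processing and \eqref{eq:quarter}, the first term above is at least $p\log_2(1/q)-1\ge2p-1$. (If $q=0$, then $p=0$ and the bound is trivial.) Therefore
\[
I(v)-\E_{P_v}I(W)\ge2p-1 .
\]
Summing over the epochs and taking expectations gives $I\ge2\,\E N-\E[N+1]$. Thus $\E[N+1]\le I+2$, and \eqref{eq:var} proves the bound.

\paragraph{Tightness.}
The seller holds a uniform bit $y$, and the buyer earns $1$ for guessing it. She also holds $k$ independent uniform pairs of signs. For each pair, the buyer knows one entry, whose position is uniform and unknown to her. Then $I=k$.

In round $j\le k$, the buyer announces a sign and the seller then announces the $j$th pair. The product of the three signs, divided by $16$, is added to his bill. He may then quit and pay the bill. If he stays through all $k$ rounds, $\frac14$ is added and she announces $y$.

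Let the seller be truthful. Let the buyer announce uniform signs, and quit exactly when an announcement contradicts what he knows. For him, every round is a fair lottery whatever he announces, and staying to the end is worth $\frac14$. For her, we use backward induction. If she is truthful from now on, the later rounds have mean zero and continuing is worth $\frac14$. A lie in the current round gains at most $\frac2{16}$. It is detected with probability at least $\frac12$, which costs at least $\frac18$. So this is an equilibrium, and $\Var(t)=k/256$. \qed

\subsection{Proof of Corollary \ref{cor:budget}}\label{app:budget}

Take a credible mechanism with $\E t\ge0$. By \eqref{eq:mV}, we have $V_0\in[-1,0]$. Clip at $\lambda=B-1$, so that all clipped payments lie in $[-B,B]$. Let $p$ be the probability of reaching a cut leaf under $\mu$. By \eqref{eq:mV}, this event requires $m$ to move by at least $B-3$ from its initial value. Doob's maximal inequality and Theorem~\ref{thm:variance} give $p\le100(I+2)/(B-3)^2$.

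The seller could emulate her own strategy in $T^\lambda$, so $\E t^\lambda\le\E t$. By emulation again, the buyer's optimal payoff in $T^\lambda$ is at most $\E[u-t]$. Honest play in $T^\lambda$ gives him at least $\E u-p-\E t^\lambda$. Hence his regret there is at most $p+\E t^\lambda-\E t\le p$. Regret is nonnegative, so also $\E t^\lambda\ge\E t-p$.

A trusted seller can offer one option for each type $\theta'$. The buyer deposits $B$. She simulates play in $T^\lambda$ with a buyer of type $\theta'$, and announces his plan and the leaf. She then refunds the deposit minus $(1-\eta)t^\lambda$. This respects both budgets. By Lemma~\ref{lem:discount}, for some $\eta$ it earns at least $\E t-p-\varphi(p)\ge\E t-4\sqrt p$. \qed

\subsection{Proof of Theorem \ref{thm:full}}\label{app:full}

If every $\delta_i$ is constant, selling $\omega$ to buyer $i$ at the price $\delta_i$ extracts the full surplus.

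Conversely, take a sequence of credible mechanisms whose revenue tends to $\Phi=\sum_i\E\,\delta_i(\theta_i)$. Let $U_i(\theta_i)\ge0$ be a type's equilibrium payoff minus his outside option. Then
\[
\Phi-\sum_i\E t_i=\sum_i\Big(\E\,U_i(\theta_i)+\E\big[\max_au_i(\omega,\theta_i,a)-u_i(\omega,\theta_i,a_i)\big]\Big).
\]
All terms on the right are nonnegative, and $\mu$ has full support. So $U_i(\theta_i)\to0$ for every type. Also, conditional on every profile of signals, each buyer acts optimally with probability $1-o(1)$. As the buyers need the whole signal, a buyer's type and action then identify the seller's signal with probability $1-o(1)$.

Fix any $\omega$, and for each $i$ fix a type $\theta_i$ that maximizes $\delta_i$. Consider the following play in $T_i$. Buyer $i$ acts as a type $\theta_i'$ drawn from $\mu(\cdot\mid\omega)$. Independently, everyone else acts on signals $(\omega',\theta'_{-i})$ drawn from $\mu(\cdot\mid\theta_i)$. Let $m_i$ be the expected payment.

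Type $\theta_i$ can bring about this play by drawing $\theta_i'$ himself. He then identifies the seller's signal with probability $1-o(1)$ and acts optimally for his true type. Hence $U_i(\theta_i)\ge\delta_i(\theta_i)-m_i-o(1)$, that is, $m_i\ge\delta_i(\theta_i)-o(1)$.

A seller with signal $\omega$ can bring about the same play in all trees at once, by drawing separate imaginary signals for each tree. So her equilibrium revenue given $\omega$ is at least $\sum_im_i\ge\sum_i\max\delta_i-o(1)$. This holds for every $\omega$. Thus $\Phi\ge\sum_i\max\delta_i$, and every $\delta_i$ is constant. \qed

\section{Omitted Proofs in Section \ref{sec:goods}}

\subsection{Proof of Theorem \ref{thm:goods}}\label{app:goods}

Fix a credible mechanism and apply Proposition~\ref{prop:decouple} in case (II). Fix a buyer $i$, and write $\nu(\theta)$ for the probability of his type $\theta$. We ignore types of probability zero.

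Define option $\theta'$ by simulating the equilibrium with buyer $i$ of type $\theta'$ and all other signals drawn from $\nu$. The buyer sees the sampled plan and the leaf of $T_i^\lambda$, and receives the good at that leaf. Let $g(\theta,\theta')$ be the gain of type $\theta$ from this option under $\nu$. Let $t(\theta')=\E_\nu[t_i^\lambda\mid\theta_i=\theta']$ and $R=\E_\nu t_i^\lambda$. As in the proof of Theorem~\ref{thm:menu}, the average regret is at most $\rho_i$. We cannot let the buyer choose freely, since this would change the distribution faced by the other buyers. We use a matching instead.

Let $\eta=\min\{1,\sqrt{\rho_i}\}$ and $w(\theta,\theta')=g(\theta,\theta')-(1-\eta)t(\theta')$. Let $\pi\ge0$ maximize $\sum\pi(\theta,\theta')w(\theta,\theta')$, subject to both marginals of $\pi$ being at most $\nu$. If $\rho_i=0$, the diagonal coupling is optimal, and we choose it. By duality there are numbers $U(\theta)\ge0$ and $q(\theta')\ge0$ with $U(\theta)+q(\theta')\ge w(\theta,\theta')$. Equality holds on the support of $\pi$, and $U(\theta)=0$ if $\theta$ is not fully matched.

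The new mechanism matches a report $\theta$ to the \emph{surrogate} $\theta'$ with probability $\pi(\theta,\theta')/\nu(\theta)$. With the remaining probability the buyer is unmatched, and his surrogate is drawn in proportion to the unused mass of $\nu$. The mechanism does this for all buyers, and simulates the equilibrium on $\omega$ and the surrogates. A matched buyer learns $\theta'$, receives option $\theta'$ from this simulation, and pays $(1-\eta)t(\theta')+q(\theta')$. An unmatched buyer receives and pays nothing.

Under truthful reports, $\omega$ and the surrogates are distributed according to $\nu$. So each option is worth what we computed. Truthful type $\theta$ gains $U(\theta)\ge0$ net of payment. Any other report gives a mixture of $0$ and terms $w(\theta,\theta')-q(\theta')\le U(\theta)$. Thus the mechanism is BIC and IR. Its goods are those of the simulated equilibrium, with some replaced by $\emptyset$, so its expected cost is at most $\E_\nu c$.

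The optimality of $\pi$ and the bound on regret give
\[
\sum\pi\,\big(g-(1-\eta)t\big)\ge\E\,g(\theta,\theta)-(1-\eta)R,
\qquad
\sum\pi\,(g-t)\le\E\,g(\theta,\theta)-R+\rho_i .
\]
Hence $\eta\sum\pi\,t\ge\eta R-\rho_i$. Since $q\ge0$, the calculation in Lemma~\ref{lem:discount} shows that buyer $i$ pays at least $R-\varphi(\rho_i)$ in expectation. Summing over the buyers,
\[
\OPT(\nu)\ \ge\ \sum_i\big(\E_\nu t_i^\lambda-\varphi(\rho_i)\big)-\E_\nu c\ \ge\ \E_\mu\Big[\sum_it_i-c\Big]-n\big(\zeta+\varphi(\zeta)+\eps\big).
\]
This proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor:trade}}\label{app:trade}

Both parties can decline, so $V_0=0$. Let $\eps\ge\TV(\mu,\nu)$ tend to $0$, and apply Proposition~\ref{prop:decouple} in case (II) with $n=1$. Define a mediated mechanism that simulates the equilibrium on the two reports and implements the leaf of $T^\lambda$. The buyer pays $t^\lambda$. The seller receives $t^\lambda$, less $1$ if the leaf is cut. This mechanism runs no deficit. Under $\nu$, the buyer's average regret, including the option to decline, is at most $\zeta$.

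In the real game, the seller can emulate any rule for misreporting or declining. The deduction of $1$ covers any cost that she incurs while securing the value at a cut leaf. So under $\nu$, every such rule gives her at most $\E_\mu[t-c]+(2\lambda+1)\eps$. Truthful reporting gives her at least $\E_\mu[t-c]-|\Delta_1|-\eps-p_1(\lambda)$. Her average regret is therefore $O(\zeta)$. The gain from trade under $\nu$ is within $p_1(\lambda)+2\eps=O(\zeta)$ of the equilibrium gain under $\mu$.

The second best is the value of a fixed linear program in the trade probabilities and expected transfers. Since $\nu$ has full support, our mechanism violates each of its finitely many constraints by $O(\zeta)$, with a constant that depends only on $\nu$. Weighting these violations by an optimal dual solution shows that its objective exceeds the second best by at most $O(\zeta)=o(1)$. \qed

\end{document}
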